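# A short proof of Dewar's theorem on rigidity in normed planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewar proved that a graph is isostatic in a non-Euclidean normed plane if and only if it is (2,2)-tight. We give a short, self-contained proof. It rests on one geometric lemma: a new joint, attached by three bars to the corners of a generic triangle, can be placed so as to block any given motion of those corners other than a translation. The theorem then follows by adding one vertex at a time.

## 1. Introduction

Throughout, $X$ is a two-dimensional real normed space whose norm does not come from an inner product. A vector $x\neq0$ is *smooth* if the norm is differentiable at $x$. We then write $\varphi(x)\in X^*$ for the derivative.

Let $G=(V,E)$ be a finite simple graph with $V\ne\emptyset$. A placement $p\in X^V$ is *well-positioned* if $p_v-p_w$ is smooth for every edge $vw$. A *flex* of such a placement is a solution $u\in X^V$ of
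$$\varphi(p_v-p_w)(u_v-u_w)=0\qquad(vw\in E).\tag{1}$$
A flex is *trivial* if it is induced by a tangent vector at the identity to the isometry group of $X$. A well-positioned placement is *(infinitesimally) rigid* if all its flexes are trivial. It is *isostatic* if, in addition, the equations (1) are linearly independent. The graph is rigid, or isostatic, in $X$ if it has such a placement.

Write $i(U)$ for the number of edges with both ends in $U\subseteq V$. A graph or multigraph is *(2,2)-tight*, or simply *tight*, if $|E|=2|V|-2$ and $i(U)\le 2|U|-2$ for all nonempty $U\subseteq V$.

**Theorem** (Dewar [2]). *A simple graph is isostatic in $X$ if and only if it is tight. It is rigid in $X$ if and only if it has a tight spanning subgraph.*

### Previous work

This is the non-Euclidean analogue of the theorem of Pollaczek-Geiringer [8] and Laman [6]. Kitson and Power [5] proved it for $\ell_q$ planes, and Kitson [4] for polygonal norms. Clinch and Kitson [1] gave another proof for $\ell_1$ and $\ell_\infty$, using multigraphs.

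For general norms, the only proof I know of is Dewar's, which is the one quoted in later work such as [3]. It has three parts.

1. A theorem of Nixon and Owen [7] generates the tight simple graphs by four operations: 0-extension, 1-extension, vertex splitting and vertex-to-$K_4$ extension.
2. Each of the four operations is shown to preserve isostaticity.
3. The graph $K_4$ is shown to be rigid. This is the longest part, with separate constructions for three classes of norms. The smooth, strictly convex class needs a topological study of the configuration space of $K_4-e$, together with a characterisation of inner product spaces due to Alonso and Benítez.

### What is new

The theorem is Dewar's; the contribution here is the proof. Its new ingredient is the three-bar lemma (Lemma 2), which places a vertex of degree three without reference to a deleted edge. With this lemma the induction can run over tight multigraphs, where a vertex of minimum degree can always be removed.

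As a result, $K_4$ needs no separate treatment, and neither vertex splitting, vertex-to-$K_4$ extension nor the Nixon–Owen theorem is used. The only case distinction on the norm is whether its unit circle has a corner. No result from rigidity theory or structural graph theory is assumed. The induction also proves a more general statement, Proposition 3.

Two devices are borrowed. The reduction of tight multigraphs, reproved below in one paragraph, is due to Tay [11] and was used for $\ell_\infty$ in [1]. Attaching offset vectors to edges comes from the work of Whiteley [13] and Ross [10] on Euclidean frameworks on a torus.

## 2. Standard facts about norms

We use three textbook properties of a norm on the plane.

* **(N1)** For smooth $x$, $\varphi(x)$ is the unique functional $f$ of norm $1$ with $f(x)=\|x\|$. Also $\varphi(tx)=\operatorname{sign}(t)\varphi(x)$ for $t\ne0$.
* **(N2)** The non-smooth vectors lie on countably many lines through $0$, and $\varphi$ is continuous on the set of smooth vectors.
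* **(N3)** Suppose that, in some linear coordinates, $(1,0)$ is not smooth. Then $\varphi(1,t)$ has limits as $t\downarrow0$ and as $t\uparrow0$ through smooth points, and the two limits are linearly independent.

These follow from the basic differentiability properties of convex functions [9, §§24–25]. For (N2) and (N3), note that $n(t)=\|(1,t)\|$ is convex, that $(1,t)$ is smooth exactly when $n'(t)$ exists, and that then $\varphi(1,t)=(n(t)-tn'(t),\,n'(t))$. The limits in (N3) are $(n(0),n'_+(0))$ and $(n(0),n'_-(0))$.

The hypothesis that $X$ is not Euclidean enters only through the following well-known fact.

**Lemma 1.** *If $A:X\to X$ is linear and $e^{tA}$ is an isometry for every real $t$, then $A=0$.*

*Proof.* The linear isometries form a compact group, so by averaging they preserve some inner product. The map $A$ is skew-symmetric for this inner product. If $A\neq0$, then $e^{tA}$ runs through all rotations, so the norm is a multiple of the Euclidean one. ∎

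All isometries of $X$ are affine, by the Mazur–Ulam theorem [12, Theorem 3.1.2]. Hence Lemma 1 shows that **the trivial flexes are exactly the constant ones**.

## 3. The three-bar lemma

A *smooth triangle* is a triple of non-collinear points whose pairwise differences are smooth.

**Lemma 2.** *Let $a_1,a_2,a_3$ be a smooth triangle, and let $u_1,u_2,u_3\in X$ be not all equal. Then there is $z\in X$ such that each $z-a_i$ is smooth and the system*
$$\varphi(z-a_i)(\xi-su_i)=0\qquad(i=1,2,3)\tag{2}$$
*has no solution $(\xi,s)\in X\times\mathbb R$ other than $(0,0)$.*

*Proof.* In both cases below, $z$ is taken far from the triangle.

**Case 1: some nonzero vector is not smooth.** Choose coordinates in which this vector is $(1,0)$. No side of the triangle is horizontal, so we may number the $a_i$ by increasing height. Reversing the vertical axis and the numbering if necessary, we may assume $u_2\ne u_3$. Let $f$ and $g$ be the limits in (N3) as $t\downarrow0$ and $t\uparrow0$ respectively.

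Let $z$ move on a horizontal line strictly between $a_1$ and $a_2$, avoiding the countably many points where some $z-a_i$ is not smooth. The three functionals in (2) tend to $(f,g,g)$ as $z$ goes to infinity on the right, and to $(-g,-f,-f)$ on the left.

Since $f,g$ are independent, one of them is nonzero on $u_2-u_3$. If $g(u_2-u_3)\neq0$, consider the limiting system on the right,
$$f(\xi-su_1)=g(\xi-su_2)=g(\xi-su_3)=0.$$
The last two equations force $s=0$, and then the first two force $\xi=0$. If $f(u_2-u_3)\ne0$, the same argument applies to the limiting system on the left. Nonsingularity of a $3\times3$ system is an open condition, so any $z$ far enough out on the appropriate side will do.

**Case 2: every nonzero vector is smooth.** By (N2), the norm is $C^1$ away from $0$. Let $S$ be the unit circle of $X$. Let $A\neq 0$ be the linear part of the affine map sending each $a_i$ to $u_i$, and put $H(x)=\varphi(x)(Ax)$.

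*Choice of a direction.* We first find $x\in S$ such that
$$H(x)\neq0,\qquad\text{and}\qquad \varphi(x')\ne\varphi(x)\ \text{ for all }x'\in S\setminus\{x\}.\tag{3}$$
Since $\frac{d}{dt}\|e^{tA}x\|=H(e^{tA}x)$, Lemma 1 shows that $H$ is not identically zero. Let $I$ be a component of $\{x\in S:H(x)\ne0\}$.

If $\varphi$ had a constant value $f$ on $I$, then $I$ would be an open segment of the line $f=1$. On this segment $H=f\circ A$ would be affine and would vanish at both ends, hence everywhere, which is absurd. So the continuous map $\varphi$ takes uncountably many values on $I$.

By (N1), the fibres of $\varphi|_S$ are points or segments. They are disjoint, so only countably many are segments. Hence some $x\in I$ satisfies (3).

*Choice of $z$.* The six vectors $a_i-a_j$ divide the plane into six cones, namely the three angles of the triangle and their negatives. So after renumbering, and replacing $x$ by $-x$ if necessary,
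$$x=\alpha a+\beta b,\qquad\text{where } a=a_3-a_1,\quad b=a_3-a_2,\quad \alpha,\beta\ge0 .$$
For $R>\max(\|a\|,\|b\|)$, choose $y$ to **maximise $\alpha\|y+a\|+\beta\|y+b\|$ subject to $\|y\|=R$**, and put $z=a_3+y$. The three functionals in (2) are then
$$f=\varphi(y+a),\qquad g=\varphi(y+b),\qquad h=\varphi(y).$$
The Lagrange multiplier rule gives a real number $\gamma$ with
$$\alpha f+\beta g=\gamma h.\tag{4}$$
We have $\|y+a\|=f(y+a)\le R+f(a)$, and likewise $\|y+b\|\le R+g(b)$. Comparing $y$ with the competitor $Rx$ therefore gives
$$
\begin{aligned}
(\alpha+\beta)R+\alpha f(a)+\beta g(b)
&\ge \alpha\|Rx+a\|+\beta\|Rx+b\|\\
&\ge\|(\alpha+\beta)Rx+x\|=(\alpha+\beta)R+1,
\end{aligned}
$$
that is,
$$\alpha f(a)+\beta g(b)\ge1.\tag{5}$$

It follows that $f\ne g$. Otherwise (5) would read $f(x)\ge1$, so $f=g=\varphi(x)$ by (N1). By (3), both $y+a$ and $y+b$ would be multiples of $x$. Then $a-b$ would be a multiple of $\alpha a+\beta b$, which is impossible since $a,b$ are independent and $\alpha,\beta\ge0$.

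Now let $R\to\infty$ along a sequence for which $y/R$ converges, say to $x'\in S$. Then $f$ and $g$ tend to $\varphi(x')$. By (5), $\varphi(x')(x)\ge1$, so $\varphi(x')=\varphi(x)$. Hence we can fix a large $R$ for which $f\neq-g$ and
$$\alpha f(Aa)+\beta g(Ab)\neq0,\tag{6}$$
because the left side of (6) tends to $H(x)\neq0$. As $f$ and $g$ have norm $1$ and $f\ne\pm g$, they are independent.

*Verification.* With $\eta=\xi-su_3$, the system (2) reads
$$f(\eta+sAa)=0,\qquad g(\eta+sAb)=0,\qquad h(\eta)=0.$$
Add these equations with coefficients $\alpha,\beta,-\gamma$. By (4) the terms in $\eta$ cancel, and (6) gives $s=0$. Then $f(\xi)=g(\xi)=0$, so $\xi=0$. ∎

## 4. The induction

Let $G=(V,E)$ be a tight multigraph. It has no loops, and at most two edges join any two vertices.

A *system of offsets* assigns a vector $t_e\in X$ to each oriented edge $e$, subject to two rules:

* reversing $e$ changes the sign of $t_e$;
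* if $e,e'$ are distinct edges from $v$ to $w$, then $t_e-t_{e'}$ is smooth.

For an edge $e$ from $v$ to $w$, we replace (1) by
$$\varphi(p_v-p_w-t_e)(u_v-u_w)=0.\tag{7}$$
This equation does not depend on the orientation of $e$. Call $p$ *well-positioned* if all the vectors $p_v-p_w-t_e$ are smooth. Call the solutions of (7) *flexes*, and call a well-positioned $p$ *rigid* if every flex is constant. For a simple graph with zero offsets these are the notions of Section 1.

Constants are always flexes, so $p$ is rigid exactly when (7) has the largest possible rank, $2|V|-2$. By the continuity in (N2):

$(*)$ *Every well-positioned placement sufficiently close to a rigid one is rigid.*

**Proposition 3.** *Every tight multigraph, with any system of offsets, has a rigid placement.*

*Proof.* We use induction on $|V|$. The case $|V|=1$ is trivial.

Let $|V|\ge2$, and let $v$ be a vertex of minimum degree $d$. Then $d\le3$ because $|E|<2|V|$, and $d\ge2$ because $|E|-d=i(V\setminus\{v\})\le2|V|-4$. Let $e_1,\dots,e_d$ be the edges at $v$, with $e_i$ oriented from $v$ to $w_i$. The $w_i$ need not be distinct.

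**Step 1: remove $v$.** If $d=2$, then $G'=G-v$ is tight.

Let $d=3$. Call a nonempty set $U\subseteq V\setminus\{v\}$ *critical* if $i(U)=2|U|-2$. Singletons are critical. The union of two intersecting critical sets is critical, since
$$i(U\cup W)\ge i(U)+i(W)-i(U\cap W)\ge2|U\cup W|-2.$$
No critical set $U$ contains all of $w_1,w_2,w_3$, since then $i(U\cup\{v\})=2|U\cup\{v\}|-1$. So one of the pairs $w_1,w_2$ and $w_1,w_3$, say the first, lies in no critical set. Then $w_1\ne w_2$, and adding a new edge $w_1w_2$ to $G-v$ gives a tight multigraph $G'$. By (N2) we can give the new edge an offset obeying the rules.

**Step 2: place $G'$.** For a placement $p$ of $G'$, put $a_i=p_{w_i}+t_{e_i}$. By (N2), almost every $p$ is well-positioned for $G'$ and has the following two properties.

* The differences $a_i-a_j$, for $i\neq j$, are smooth. When $w_i=w_j$, this is the rule for parallel edges.
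* If $d=3$, the points $a_1,a_2,a_3$ are not collinear. Indeed, some $w_k$ differs from the other two, so $a_k$ varies freely while the other two points stay fixed and distinct.

By the induction hypothesis and $(*)$, we can choose a rigid placement $p$ of $G'$ with these properties.

**Step 3: put $v$ back.** If $v$ is placed at $z$, the functional of the edge $e_i$ is $\varphi(z-a_i)$.

Suppose $d=3$. Since $G-v$ has one equation fewer than $G'$, it has $2|V(G')|-3$ independent equations. So its flexes at $p$ are exactly the vectors $c+su$, where $c$ is constant, $s\in\mathbb R$, and $u$ is one fixed non-constant flex. As $u$ is not a flex of $G'$, it violates the equation of the new edge, so $u_{w_1}\ne u_{w_2}$.

Place $v$ at the point $z$ given by Lemma 2 for the points $a_i$ and the vectors $u_{w_i}$. After subtracting a constant, any flex of $G$ equals $su$ on $V\setminus\{v\}$ and has some value $\xi$ at $v$. The equations of $e_1,e_2,e_3$ are then exactly (2). So $s=0$ and $\xi=0$, and the placement is rigid.

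Suppose $d=2$. By (N2) we can complete $a_1,a_2$ to a smooth triangle. Lemma 2 with $u_1=u_2=0\neq u_3$ gives a point $z$ for which $\varphi(z-a_1)$ and $\varphi(z-a_2)$ are independent. Place $v$ at $z$. After subtracting a constant, any flex of $G$ vanishes on $V\setminus\{v\}$. The equations of $e_1,e_2$ then force it to vanish at $v$. ∎

## 5. Proof of the theorem

Suppose $G$ has an isostatic placement. The equations (1) are independent and their solution space has dimension $2$, so $|E|=2|V|-2$. For nonempty $U\subseteq V$, the edges inside $U$ give $i(U)$ independent equations on $X^U$, all satisfied by the constants. Hence $i(U)\le2|U|-2$, and $G$ is tight.

Conversely, suppose $G$ is simple and tight. Proposition 3 with zero offsets gives a rigid placement. At this placement the system (1) has rank $2|V|-2=|E|$, so its equations are independent. Thus $G$ is isostatic.

Finally, if $G$ has a rigid placement, a maximal independent set of the equations (1) gives an isostatic, hence tight, spanning subgraph. Conversely, if $G$ has a tight spanning subgraph, take a rigid placement of that subgraph. By (N2) and $(*)$, it can be perturbed to be well-positioned for $G$ while remaining rigid. ∎
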